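\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{A continuum of self-accelerating solutions in massive gravity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact set of Hubble rates of de Sitter solutions in ghost-free massive gravity with a flat, non-degenerate fiducial metric, assuming no symmetry of the St\"uckelberg fields. For generic parameters this set is a continuum, so the cosmological constant generated by the graviton mass is an integration constant. The two values known before are end points of the continuum, which also exists for parameters where neither of them does. Every allowed value is realized in closed form with a homogeneous fiducial metric. Homogeneous universes containing dust and radiation approach the new solutions, and under a simple sign condition the family attracts within a class of Bianchi I models. We also prove that, in any Friedmann universe with $\ddot a\not\equiv0$ filled with fluids of constant equation of state, the mass term must act as a cosmological constant from this set.
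\end{abstract}

\maketitle

\section{Introduction}

Non-linear extensions of the Fierz-Pauli mass term \cite{fierz} generally propagate the Boulware-Deser ghost \cite{deser}. The theory of de Rham, Gabadadze and Tolley (dRGT) \cite{rham} is free of it \cite{hassan}. It couples the physical metric $g_{\mu\nu}$ to a flat fiducial metric $f_{\mu\nu}$, and depends on the graviton mass $m$ and on two numbers $\alpha_3$, $\alpha_4$. Its interest for cosmology is that the mass term can act as a cosmological constant, which we write as $m^2\Lambda$.

There is no expanding flat or closed Friedmann-Lema\^itre-Robertson-Walker (FLRW) solution in which $f$ has all the symmetries of $g$ \cite{damico}. Open solutions exist \cite{open}, as do solutions with a spherically symmetric $f$ \cite{damico,koyama,gratia,koba,volkov}. Pinho, Pereira and Mendon\c ca \cite{pinho} examined a list of spherical St\"uckelberg profiles, several of them with $\det f=0$, and obtained a cosmological term in each isotropic case. Infinite families of de Sitter solutions are described in \cite{mazuet,motloch,mmv}. As far as we know, every self-accelerating solution found with a flat, non-degenerate $f$ has one of two values $\Lambda_\pm$ fixed by $\alpha_3,\alpha_4$. These values are real only if $1+\alpha_3+\alpha_3^2\ge\alpha_4$. The recent classification of flat FLRW solutions in \cite{heisenberg} assumes that $\sqrt{g^{-1}f}$ is homogeneous and isotropic, and its authors note that the field equations do not imply this.

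Two works are closest to ours. Kocic, H\"og\aa s, Torsello and M\"ortsell \cite{kocic} classified the matrices $\sqrt{g^{-1}f}$ that give a cosmological term at a point. Their list contains matrices with two double eigenvalues, but it does not decide whether a curved $g$ and a flat $f$ can realize them. G\"umr\"uk\c c\"uo\u glu, Lin and Mukohyama \cite{aniso} found fixed points of this algebraic type, at isolated values of the Hubble rate, using a de Sitter fiducial metric. Here we realize this type with the Minkowski fiducial metric, where $\Lambda$ turns out to be free, and we prove that the resulting list of values is complete.

Section II contains the field equations and the statement of the result. In Section III we construct the solutions. In Section IV we allow arbitrary St\"uckelberg fields and prove the converse. Section V concludes.

\section{Ghost-free massive gravity}

We use the signature $(+,-,-,-)$ and the action of \cite{rham} in the form adopted in \cite{pinho},
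\be
S=\frac1{8\pi G}\int d^4x\sqrt{-g}\Big[-\frac R2+m^2{\cal U}\Big]+S^{(mat)},\qquad
{\cal U}=e_2({\cal K})+\alpha_3e_3({\cal K})+\alpha_4e_4({\cal K}).
\ee
Here $e_n$ are the elementary symmetric polynomials of the eigenvalues, and
\be
{\cal K}=1-\gamma,\qquad \gamma^2=g^{-1}f,\qquad f_{\mu\nu}=\eta_{AB}\partial_\mu X^A\partial_\nu X^B .
\ee
A solution is called \emph{regular} if the fields are smooth, $\gamma$ is real and invertible, and $\gamma_{\mu\nu}$ is symmetric. It is called \emph{principal} if, in addition, the eigenvalues of $\gamma$ have positive real part.

One has $-{\cal U}=\sum_n\beta_ne_n(\gamma)$, where $\beta_4$ drops out of the field equations and
\be
\beta_0=-(6+4\alpha_3+\alpha_4),\quad \beta_1=3+3\alpha_3+\alpha_4,\quad
\beta_2=-(1+2\alpha_3+\alpha_4),\quad \beta_3=\alpha_3+\alpha_4 .
\ee
Absorbing $8\pi G$ in the density and pressure of comoving matter, the equations are
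\be\label{einstein}
G^\mu{}_\nu=m^2T^\mu{}_\nu+{\rm diag}(\rho,-p,-p,-p),\qquad
T={\cal T}(\gamma),\qquad
{\cal T}(x)=\sum_{n=0}^3\beta_n\sum_{j=0}^ne_{n-j}(\gamma)(-x)^j .
\ee
They imply the St\"uckelberg equations $\nabla_\mu T^\mu{}_\nu=0$. Unless stated otherwise, matter consists of a vacuum energy $\rho_v$, which may vanish, and finitely many separately conserved fluids $p_i=w_i\rho_i$ with constant $w_i$.

Define
\be
C(x,y)=\beta_0+\beta_1(x+y)+\beta_2xy,\quad
Q(x,y)=\beta_1+\beta_2(x+y)+\beta_3xy,\quad
L(x)=\beta_2+\beta_3x .
\ee
Then $Q(1,1)=1$ and
\be\label{LL}
L(x)L(y)=D+\beta_3Q(x,y),\qquad D=\beta_2^2-\beta_1\beta_3=1+\alpha_3+\alpha_3^2-\alpha_4 .
\ee
If $\lambda_0,\dots,\lambda_3$ are the eigenvalues of $\gamma$, in any order, then
\be\label{eig}
{\cal T}(\lambda_0)=C(\lambda_2,\lambda_3)+\lambda_1Q(\lambda_2,\lambda_3),\qquad
{\cal T}(\lambda_0)-{\cal T}(\lambda_1)=(\lambda_1-\lambda_0)Q(\lambda_2,\lambda_3).
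\ee

We assume $D\neq0$. The two equations
\be\label{pair}
Q(u_1,u_2)=0,\qquad C(u_1,u_2)=\Lambda
\ee
are linear in $s=u_1+u_2$ and $P=u_1u_2$, and have the unique solution
\be\label{sP}
s(\Lambda)=\frac{\beta_3(\beta_0-\Lambda)-\beta_1\beta_2}{D},\qquad
P(\Lambda)=\frac{\beta_1^2-\beta_2(\beta_0-\Lambda)}{D}.
\ee
We put $J=\beta_2s+2\beta_3P$ and introduce two sets of real numbers,
\be
\Sigma=\{\Lambda:\ s^2\ge4P,\ sP\ne0\},\qquad
\Sigma_+=\{\Lambda:\ s^2\ge4P,\ s>0,\ P>0\}.
\ee
The known values $\Lambda_\pm$ are $C(u,u)$ with $Q(u,u)=0$, that is, the zeros of $s^2-4P$. For $\beta_3\ne0$, and apart from at most two points, $\Sigma$ is the complement of the open interval between $\Lambda_-$ and $\Lambda_+$ when $D>0$, and the whole line when $D<0$. Three examples are:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$(\alpha_3,\alpha_4)$&$\ D\ $&$s$&$P$&known regular value&$\Sigma_+$\\ \hline
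$(0,0)$&$1$&$3$&$3-\Lambda$&$3/4$&$[3/4,3)$\\
$(0,-3)$&$4$&$3(3+\Lambda)/4$&$(3+\Lambda)/2$&$5/9$&$[5/9,\infty)$\\
$(0,2)$&$-1$&$1+2\Lambda$&$3\Lambda-1$&none&$(1/3,\infty)$
\end{tabular}
\end{center}

\medskip
\noindent{\bf Theorem.} {\it Let $D\neq0$.

(i) If $\Lambda\in\Sigma$ and $3H^2=\rho_v+m^2\Lambda>0$, the flat de Sitter universe $a=e^{Ht}$ is a regular solution for all $t$ and all points of space, with $T^\mu{}_\nu=\Lambda\delta^\mu_\nu$ and a translation invariant $f$. It is principal if $\Lambda\in\Sigma_+$.

(ii) Suppose in addition that $s^2>4P$, $J\ne0$ and all $w_i>-1$. Then there are regular Bianchi I solutions with all $\rho_i>0$ that approach the solution (i) exponentially as $t\to\infty$. If $\beta_2DP>0$, every sufficiently close solution of the Bianchi I system (\ref{system}) below converges to a member of the family (i), with a value of $\Lambda$ that depends on the initial data.

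(iii) Conversely, let $(\alpha_3,\alpha_4)\ne(-3/2,3/2)$. Consider a regular solution, possibly only local, whose physical metric is flat, open or closed FLRW with $\ddot a\not\equiv0$. Then $T^\mu{}_\nu=\Lambda\delta^\mu_\nu$ with a constant $\Lambda\in\Sigma$, and $\Lambda\in\Sigma_+$ if the solution is principal. For de Sitter space with $\rho=\rho_v$ the conclusion also holds at $(\alpha_3,\alpha_4)=(-3/2,3/2)$.}

\section{St\"uckelberg analysis: non-diagonal homogeneous fiducial metric}

Nomizu showed that the group of translations and dilations of $\mathbb R^3$ carries both de Sitter and flat left-invariant Lorentz metrics \cite{nomizu1}. For the flat ones the orbits of the translations are null. This suggests mapping the surfaces of constant cosmic time to null hyperplanes of the fiducial space. The corresponding null form of the flat metric also appears in the Bianchi V analysis of \cite{mmv}. We take
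\be
ds_g^2=dt^2-a_1(t)^2dx^2-a_2(t)^2dy^2-a_3(t)^2dz^2
\ee
and, with non-zero constants $c_1,c_2,\ell$,
\be\label{stuck}
\begin{aligned}
&X^0-X^3=W(t),\qquad X^1=c_1Wx,\qquad X^2=c_2Wy,\\
&X^0+X^3=2\ell z+2v(t)+W(c_1^2x^2+c_2^2y^2).
\end{aligned}
\ee
The terms containing $x$ and $y$ explicitly cancel in the fiducial metric,
\be
ds_f^2=2\dot W\dot v\,dt^2+2\ell\dot W\,dt\,dz-W^2(c_1^2dx^2+c_2^2dy^2).
\ee
Translations of $x$ and $y$ act on $X^A$ as null rotations. If $W>0$ and $\dot W>0$, the map (\ref{stuck}) is a diffeomorphism onto its image.

The $(t,z)$ block $A$ of $g^{-1}f$ has trace $2\dot W\dot v$ and determinant $\delta^2$, where $\delta=\ell\dot W/a_3$. We trade $v$ for a nowhere vanishing function $\chi(t)$ through
\be
2\dot W\dot v=\chi^2-2\delta .
\ee
By the Cayley-Hamilton theorem, $B=(A+\delta)/\chi$ satisfies $B^2=A$, ${\rm tr}B=\chi$ and $\det B=\delta$. We therefore choose
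\be
\gamma=B\oplus{\rm diag}(u_1,u_2),\qquad u_i=c_iW/a_i .
\ee
This root is principal when $\chi,\delta,u_1,u_2$ are positive.

By (\ref{eig}), the $(t,z)$ block of $T$ is $C(u_1,u_2)+Q(u_1,u_2)(\chi-B)$. This is a polynomial identity, so it also holds when $B$ is not diagonalizable. The equation $T^t{}_z=0$ requires $Q(u_1,u_2)=0$. Hence $u_1,u_2$ solve (\ref{pair}) for some function $\Lambda(t)$. Write $L_i=L(u_i)$. Using $\beta_1+\beta_2u_2=-u_1L_2$ and its counterpart with $1\leftrightarrow2$ in (\ref{eig}), we obtain
\be\label{Tdiag}
\begin{gathered}
T^\mu{}_\nu={\rm diag}(\Lambda,\ \Lambda+\Pi_1,\ \Lambda+\Pi_2,\ \Lambda),\\
\Pi_1=L_2(u_1^2-\chi u_1+\delta),\qquad \Pi_2=L_1(u_2^2-\chi u_2+\delta).
\end{gathered}
\ee
We now consider three cases.

\subsection{$\chi=u_1+u_2$ and $\delta=u_1u_2$: de Sitter solutions}

Let $\Lambda\in\Sigma$, and let $u_1,u_2$ be the real roots of $u^2-su+P=0$. Set
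\be
a_1=a_2=a_3=W=e^{Ht},\qquad c_i=u_i,\qquad \ell=P/H,\qquad\chi=s .
\ee
Then $\delta=P$, so $\Pi_1=\Pi_2=0$ and $T^\mu{}_\nu=\Lambda\delta^\mu_\nu$. The two metrics are
\be\label{dS}
\begin{aligned}
ds_g^2&=dt^2-e^{2Ht}(dx^2+dy^2+dz^2),\\
ds_f^2&=(u_1^2+u_2^2)\,dt^2+2u_1u_2e^{Ht}dt\,dz-e^{2Ht}(u_1^2dx^2+u_2^2dy^2),
\end{aligned}
\ee
and the St\"uckelberg fields are (\ref{stuck}) with $2v=-(u_1^2+u_2^2)e^{-Ht}/H^2$. The eigenvalues of $\gamma$ are the constants $u_1,u_1,u_2,u_2$. The only remaining field equation is
\be
3H^2=\rho_v+m^2\Lambda .
\ee
This proves (i). The value of $\Lambda$ stays free because the fiducial metric in (\ref{dS}) is flat for every $H$, $u_1$ and $u_2$, so that flatness adds no condition to $Q(u_1,u_2)=0$.

For instance, $\alpha_3=\alpha_4=\rho_v=0$ and $(u_1,u_2)=(2,1)$ give $H^2=m^2/3$, whereas the known solutions of that model have $H^2=m^2/4$.

\subsection{$u_1=u_2=u$: flat FLRW solutions with arbitrary matter}

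At the end points $\Lambda_\pm$ the conditions $\Pi_1=0$ and $\Pi_2=0$ coincide, and the scale factor is left arbitrary. Let $Q(u,u)=0$ with $u\neq0$, let $H=\dot a/a>0$, and let $l>0$ be a constant. The choice
\be
a_1=a_2=a_3=W=a,\qquad c_i=u,\qquad\ell=u^2l,\qquad\chi=u(1+lH)
\ee
gives $\delta=u^2lH$ and $\Pi_i=0$, and
\be
ds_f^2=u^2\big[ds_g^2+(a\,dz+lH\,dt)^2\big].
\ee
The eigenvalues of $\gamma$ are $u,u,u,ulH$. Thus every expanding flat FLRW solution of general relativity with cosmological constant $m^2C(u,u)$ solves the dRGT equations with a homogeneous fiducial metric. No determinant singularity of the kind studied in \cite{motloch} occurs at any point of the FLRW chart.

\subsection{$u_1\ne u_2$ and $\Lambda=\Lambda(t)$: approach to the de Sitter solutions}

We work near a value of $\Lambda$ that satisfies the hypotheses of (ii), and put $\Delta=u_1-u_2\ne0$. Equation (\ref{LL}) gives $L_1L_2=D$, and
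\be\label{ids}
2u_1L_2=J+\beta_2\Delta,\qquad 2u_2L_1=J-\beta_2\Delta .
\ee
Differentiating (\ref{pair}), we find $\dot u_1=-\dot\Lambda/(\Delta L_2)$ and $\dot u_2=\dot\Lambda/(\Delta L_1)$. With $H_i=\dot a_i/a_i$ and $\omega=\dot W/W$, define
\be
h=\frac{H_1+H_2}2,\quad\sigma=H_1-H_2,\quad\nu=H_3-h,\quad\theta=3h+\nu,\quad
\eta=\frac{\ell W}{a_3},\quad E=\frac{D\Delta}{J}.
\ee
Then $\delta=\eta\omega$. The relations $H_i=\omega-\dot u_i/u_i$ for $i=1,2$ are equivalent to
\be\label{kin}
\dot\Lambda=PE\sigma,\qquad\omega=h+\frac{\dot P}{2P}=h+\frac{\beta_2E\sigma}{2D}.
\ee

Put $\xi=\chi-s$ and $\zeta=\delta-P$, so that $\Pi_1=L_2(\zeta-\xi u_1)$ and $\Pi_2=L_1(\zeta-\xi u_2)$. The conservation of (\ref{Tdiag}) reads
\be
\dot\Lambda=H_1\Pi_1+H_2\Pi_2=\omega(\Pi_1+\Pi_2)-\dot\Lambda\,\zeta/P ,
\ee
which is the same as
\be\label{sum}
\Pi_1+\Pi_2=\eta E\sigma .
\ee
Since $\Pi_1+\Pi_2=(L_1+L_2)\zeta-J\xi$ and $J\ne0$, this equation just determines $\chi$. We also have $u_1L_2\Pi_2-u_2L_1\Pi_1=D\Delta\zeta$. Together with (\ref{ids}), (\ref{kin}) and (\ref{sum}), it gives
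\be
\Pi_2-\Pi_1=\frac\Delta J\big[2D\zeta-\beta_2(\Pi_1+\Pi_2)\big]=2E(\eta h-P).
\ee

For the Bianchi I metric, $G^j{}_j-G^i{}_i=(\partial_t+\theta)(H_i-H_j)$, with no sum. The differences of the spatial Einstein equations, the definition of $\eta$ and the conservation of matter then give the closed system
\be\label{system}
\begin{aligned}
\dot\Lambda&=PE\sigma,&\qquad\dot\sigma&=-\theta\sigma+2m^2E(\eta h-P),\\
\dot\nu&=-\theta\nu+\tfrac12m^2\eta E\sigma,&\dot\eta&=\eta\Big(\frac{\beta_2E\sigma}{2D}-\nu\Big),\\
\dot\rho_i&=-(1+w_i)\theta\rho_i .
\end{aligned}
\ee
Here $h$ is the positive root of the Friedmann equation
\be\label{fried}
3h^2+2h\nu-\tfrac14\sigma^2=m^2\Lambda+\rho .
\ee
The system has a curve of equilibria, $\sigma=\nu=\rho_i=0$, $h=H$, $\eta=P/H$, which is the family (\ref{dS}).

Near this curve, any solution of (\ref{system}) gives a regular solution of the full theory. Indeed, $W$, $a_i$ and $v$ follow by integration, and $\omega,\chi,\delta,\theta$ do not vanish. The difference of the two sides of (\ref{einstein}) is a conserved tensor of the form ${\rm diag}(0,e,e,e)$, so $\theta e=0$ and $e=0$.

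To linearize at an equilibrium, replace $\eta$ by $Y=\eta h/P-1$. To first order, the derivative of (\ref{fried}) and the equation for $\nu$ give $\dot h/h=\nu+\dot\rho/6H^2$. Therefore
\be
\dot Y=-\frac{\beta_2E}{2D}\sigma+\frac{\dot\rho}{6H^2},\qquad
\dot\sigma=-3H\sigma+2m^2EP\,Y .
\ee
The linearization is block triangular in the order $\rho_i$, $(Y,\sigma)$, $\nu$, $\Lambda$. Its eigenvalues are $-3(1+w_i)H$, $-3H$, $0$, and the two roots of
\be\label{mass}
r^2+3Hr+M^2=0,\qquad M^2=m^2\,\frac{\beta_2DP\,(s^2-4P)}{J^2}.
\ee

We use two standard results. First, every equilibrium has a local invariant manifold, tangent to the stable subspace of the linearization, on which solutions converge to it exponentially \cite{kelley}. The coordinates $\rho_i$ are independent left eigenvectors with negative eigenvalues. They vanish on the centre and unstable subspaces, and so remain independent on the stable one. Hence this manifold contains points with all $\rho_i>0$, arbitrarily close to the equilibrium.

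Second, suppose that at a point of a smooth curve of equilibria the eigenvalue zero is simple and all the others have negative real part. Then every solution starting sufficiently near that point stays near it and converges exponentially to a point of the curve \cite{pruss}. By (\ref{mass}) this applies when $\beta_2DP>0$. By the first result, all neighbouring values of $\Lambda$ occur as limits. This proves (ii).

For $(\alpha_3,\alpha_4)=(0,-3)$, one of the choices made in \cite{pinho}, we have $J=-3P$ and $M^2=m^2(\Lambda-5/9)$. The whole half-line $\Lambda>5/9$ is then principal and attracting. For $\alpha_3=\alpha_4=0$, on the other hand, the solutions with $3/4<\Lambda<3$ have one unstable direction.

\section{St\"uckelberg analysis: arbitrary fiducial metric}

We now prove (iii). The physical metric is $dt^2-a(t)^2\Omega$, where $\Omega$ has constant curvature $k$, and the $X^A$ may depend on all four coordinates. The Einstein equations force
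\be\label{perfect}
T^\mu{}_\nu={\rm diag}\big(\epsilon(t),\varpi(t),\varpi(t),\varpi(t)\big),\qquad
\dot\epsilon=-3H(\epsilon-\varpi).
\ee

\subsection{Constant energy-momentum tensor}

Let $\epsilon\equiv\varpi$, so that both equal a constant $\Lambda$. This is automatic for de Sitter space with $\rho=\rho_v$. The pointwise algebra needed here is contained in \cite{kocic}, and we include a short derivation.

Suppose first that at some point all the eigenvalues equal $u$, which is then real, and that $\gamma=u+N$ with $N\ne0$ nilpotent. Then $T={\cal T}(u)+N[{\cal T}'(u)+O(N)]$, and (\ref{einstein}) gives ${\cal T}'(u)=-Q(u,u)$. The bracket cannot be invertible, so $Q(u,u)=0$. Hence $\Lambda=C(u,u)\in\Sigma$.

Suppose next that two eigenvalues differ, say $\lambda_0\ne\lambda_1$. By (\ref{eig}), the pair $(u_1,u_2)=(\lambda_2,\lambda_3)$ solves (\ref{pair}). Its sum and product are therefore the real numbers (\ref{sP}), and $P\ne0$. If $u_1=u_2$, then $\Lambda\in\Sigma$.

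If $u_1\ne u_2$, the pair $(\lambda_0,\lambda_1)$ solves (\ref{pair}) as well, and the spectrum is $u_1,u_1,u_2,u_2$. The generalized eigenspace of a non-real eigenvalue is totally null for the Hermitian extension of $g$, and so has dimension at most one. Hence $u_1,u_2$ are real. The polynomial ${\cal T}-\Lambda$ vanishes at $u_1$ and $u_2$, and its two leading coefficients give
\be
0=T-\Lambda=(\gamma-u_1)(\gamma-u_2)(\beta_2+\beta_3s-\beta_3\gamma).
\ee
The last factor has eigenvalues $L(u_1)$ and $L(u_2)$, whose product is $D$, so it is invertible. Thus either $s\ne0$ and $\Lambda\in\Sigma$, or $\gamma^2=-P$.

It follows that if $\Lambda\notin\Sigma$, then at every point either $\gamma^2=-P$, or $\gamma=u$ with $C(u,u)+uQ(u,u)=\Lambda$. The last equation has finitely many roots, because the derivative of its left side is $3Q(u,u)\not\equiv0$. By continuity $f$ is a constant multiple of $g$. Then $g$ is flat and $\ddot a\equiv0$, contrary to the hypothesis. For the same reason, one of the cases leading to $\Lambda\in\Sigma$ occurs at some point. There $u_1,u_2$ are real eigenvalues of $\gamma$, so a principal solution has $\Lambda\in\Sigma_+$.

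\subsection{Time dependent energy-momentum tensor}

It remains to prove that $\epsilon\equiv\varpi$. We shall show that $\epsilon=\varpi$ wherever $\ddot a\ne0$, and this is enough. Indeed, take a maximal interval on which $\epsilon=\varpi$ and $\ddot a\not\equiv0$. There $a$ obeys the analytic equation $6\ddot a/a=2m^2\Lambda-\rho-3p$. At an end point inside the domain, $\ddot a$ could vanish only to finite order. It would then be non-zero just beyond that point, and the interval would not be maximal.

Assume therefore that $\epsilon\ne\varpi$, $\dot a\ne0$ and $\ddot a\ne0$ on an open set, which we shrink when necessary. The excluded point $(-3/2,3/2)$ is the model $\beta_1=\beta_3=0$, so we have $(\beta_1,\beta_3)\neq(0,0)$.

Since $\gamma$ commutes with $T$, it preserves $\partial_t$, with an eigenvalue $\lambda_0$, and it is diagonalizable with real eigenvalues on the spatial tangent space. Equality of the pressures gives $(\lambda_1-\lambda_2)Q(\lambda_0,\lambda_3)=0$ and its permutations in $1,2,3$. The affine function $Q(\lambda_0,\cdot)$ has slope $L(\lambda_0)$, and by (\ref{LL}) it cannot vanish identically. The spatial eigenvalues are therefore of the form $\lambda,\mu,\mu$, and either $\lambda=\mu$ or $Q(\lambda_0,\mu)=0$. We may assume that $\lambda=\mu$ everywhere or nowhere. With $Q_0=Q(\mu,\mu)$ and $Q_1=Q(\lambda,\mu)$,
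\be\label{enth}
\epsilon=C(\mu,\mu)+\lambda Q_0,\qquad
\epsilon-\varpi=(\lambda-\lambda_0)Q_0=(\mu-\lambda_0)Q_1\ne0 .
\ee

The eigenvalues depend only on time. For $\lambda=\mu$ we have $d\epsilon/d\mu=3Q_0\ne0$. For $\lambda\ne\mu$ we have $L=L(\mu)\ne0$, $\lambda_0=-(\beta_1+\beta_2\mu)/L$ and
\be\label{F}
\varpi=F(\mu)\equiv\beta_0+\beta_1\mu-\frac{(\beta_1+\beta_2\mu)^2}{L},\qquad
\frac{dF}{d\mu}=-\frac{DQ_0}{L^2}\ne0,\qquad\epsilon-F=\frac{Q_0Q_1}L .
\ee
In both cases $\mu=\mu(t)$, and (\ref{enth}) gives the same for the other eigenvalues. We note for later use that, if $\beta_3\ne0$, the function $F$ has a simple pole at the zero of $L$, since $\beta_1+\beta_2\mu=-D/\beta_3$ there.

Put $d\tau=\lambda_0dt$, $b=a\mu$ and $c=a\lambda$. Then
\be\label{ftau}
ds_f^2=d\tau^2-f_\tau,\qquad f_\tau=b^2\Omega+(c^2-b^2)\,n\otimes n,
\ee
where the covector $n$ has unit $\Omega$-norm and may depend on all coordinates. By (\ref{enth}), the conservation law (\ref{perfect}) becomes
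\be\label{cons}
(Q_0+2Q_1)\,\dot a=Q_0\frac{dc}{d\tau}+2Q_1\frac{db}{d\tau}.
\ee
If $\lambda=\mu$, this says that $\dot a=db/d\tau$, while flatness of $f$ requires $(db/d\tau)^2=-k$. Then $\ddot a=0$, which is the usual obstruction \cite{damico,open}. From now on $\lambda\ne\mu$.

The surfaces $\tau={\rm const}$ are parallel spacelike hypersurfaces of Minkowski space. Their volume elements differ by the factor $\det[1+(\tau-\tau_0)K]$, where $K$ is the shape operator at $\tau_0$. By (\ref{ftau}) this factor does not depend on position, so the principal curvatures are constant. A spacelike hypersurface of Minkowski space with constant principal curvatures is locally a hyperplane, a hyperboloid, or a cylinder over a hyperboloid of lower dimension \cite{nomizu2,abe}. After a shift of $\tau$ we thus have the product metric
\be
f_\tau=\tau^2\,ds^2(\mathbb H^d)+ds^2(\mathbb R^{3-d}),\qquad d=0,1,2,3 .
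\ee
We exclude the four values of $d$ in turn.

\subsubsection{$d=0$}

Here $b$ and $c$ are constant, and (\ref{cons}) gives
\be
3\beta_1+2\beta_2(2b+c)/a+\beta_3b(b+2c)/a^2=0
\ee
on an interval of values of $a$. Hence $\beta_1=0$, so $\beta_2\ne0$, $c=-2b$ and $\beta_3=0$. This is the excluded model.

The exclusion is necessary. In that model the non-principal root $\gamma=(b/a)\,{\rm diag}(-1,-2,1,1)$ gives a flat FLRW solution with $\epsilon=\beta_0-3\beta_2b^2/a^2$.

\subsubsection{$d=1$ and $d=2$}

For $d=1$ write $f_\tau=e+\tau^2d\psi^2$, with $e$ the metric of the plane. At each point, the eigenspace of $f_\tau$ with eigenvalue $b^2$ relative to $\Omega$ has dimension at least two, so it meets the kernel of $d\psi$. Thus $b^2$ is an eigenvalue of the fixed form $e$, and $b$ is constant.

The values of $(c^2-b^2)\,n\otimes n$ at two times then differ by a non-zero constant multiple of $d\psi^2$, which has rank one. We may assume $c^2\neq b^2$, and it follows that $n$ is a constant multiple of $d\psi$. By (\ref{ftau}), $\Omega$ is a combination of $e$ and $d\psi^2$ with constant coefficients. Hence $k=0$ and $c=\kappa\tau$ with a constant $\kappa\ne0$.

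For $d=2$, the same argument applied to $f_\tau/\tau^2$ shows that $\Omega$ is the product of a hyperbolic plane and a line. This metric does not have constant curvature, so $d=2$ is impossible.

We return to $d=1$ and use $\mu=b/a$ as the variable. Equations (\ref{perfect}), (\ref{F}), (\ref{cons}) and the Friedmann equation give
\be\label{d1}
\mu\frac{d\epsilon}{d\mu}=3(\epsilon-F),\qquad
\dot a=\kappa\frac{Q_0^2}{Z},\qquad
3\kappa^2\mu^2Q_0^4=b^2Z^2(m^2\epsilon+\rho),
\ee
where $Z=Q_0^2+2L(\epsilon-F)$. Since $\rho$ is a finite sum of powers of $a$, these identities continue analytically along any complex path in $\mu$ that avoids $\mu=0$ and $L=0$.

If $\beta_2\beta_3\ne0$, the pole of $F$ is at a non-zero value of $\mu$. Each small turn around it adds the same non-zero multiple of $\mu^3$ to $\epsilon$ and leaves $\rho$ unchanged. But the last equation in (\ref{d1}) is a cubic in $\epsilon$, and cannot have infinitely many roots.

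If $\beta_2\beta_3=0$, then $\beta_1\ne0$. Integrating the first equation in (\ref{d1}) gives a Laurent polynomial for $\epsilon$ and, with an integration constant $Z_0$,
\be
Z=\beta_1^2+3\beta_1\beta_2\mu+Z_0\mu^3\quad(\beta_3=0),\qquad
Z=\tfrac32\beta_1^2+3\beta_1\beta_3\mu^2+Z_0\mu^4\quad(\beta_2=0).
\ee
The last equation in (\ref{d1}) forbids a pole of $Q_0^2/Z$ at $\mu\ne0$, and $Z(0)\ne0$. So $Z$ divides $Q_0^2$. For $\beta_3=0$ we have $Q_0=\beta_1+2\beta_2\mu$, and the linear term of $Z$ makes this impossible. For $\beta_2=0$ we have $Q_0=\beta_1+\beta_3\mu^2$, which forces $Z=\frac32Q_0^2$ and $\ddot a=0$. Thus $d=1$ is excluded.

\subsubsection{$d=3$}

Now $b=\kappa\tau$ and $\lambda=q\mu$, with constants $\kappa\ne0$ and $q\ne1$. Both $\epsilon$ and $Q_1=Q_0+(q-1)\mu L$ are polynomials in $\mu$, and (\ref{cons}) gives
\be\label{adot3}
\dot a=\kappa\,\frac{qQ_0+2Q_1}{Q_0+2Q_1}.
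\ee
The denominator is non-zero on the solution, since otherwise (\ref{cons}) would give $Q_0=0$. As $\ddot a\ne0$, we can use $\mu$ as the variable. Put $y=a^{-3}$. The conservation law is $y\,d\epsilon/dy=\epsilon-F$, and $d\epsilon/d\mu=qQ_0+2Q_1$. Using (\ref{F}) and $dQ_0/d\mu=2L$, we get
\be\label{y}
y={\rm const}\times Q_0\,\exp\int\frac{qL}{Q_1}\,d\mu .
\ee
This function continues analytically along every complex path that avoids the zeros of $Q_1$.

Since $D\ne0$ and $(\beta_1,\beta_3)\ne(0,0)$, the polynomial $Q_0$ has a simple complex zero $\mu_0\ne0$. There $L^2=D$, so $Q_1\ne0$. Thus $y$ has a simple zero at $\mu_0$, and $\epsilon$ and $\dot a^2$ continue to convergent power series in $y$. Now consider the Friedmann equation,
\be
3(\dot a^2+k)\,y^{2/3}-m^2\epsilon=\rho .
\ee
The two series on the left have no exponent in common, and the right side is a finite sum of powers of $y$. Both series must therefore terminate. Hence $\dot a^2$, $\epsilon$ and $F=\epsilon-y\,d\epsilon/dy$ are polynomials in $y$. By (\ref{y}), the rational functions $F(\mu)$ and $\dot a(\mu)$ can then have poles only at zeros of $Q_1$.

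If $\beta_3\ne0$, then $F$ has a pole at $L=0$, where $Q_1=Q_0=-D/\beta_3\ne0$. This is a contradiction.

If $\beta_3=0$, then $\beta_1\beta_2\ne0$, and $Q_0$ and $Q_1$ have no common zero. For $q\ne-2$, the denominator $3\beta_1+2\beta_2(2+q)\mu$ of (\ref{adot3}) has a zero. At that zero neither $Q_1$ nor the numerator $(q-1)Q_0$ vanishes, which is again a contradiction. For $q=-2$, Eq.~(\ref{y}) gives $y\propto Q_0Q_1^2$, a cubic in $\mu$, while $\epsilon=\beta_0-3\beta_2\mu^2$ is quadratic. So $\epsilon$ is not a polynomial in $y$.

All the cases are excluded, and (iii) is proved.

\section{Conclusion}

For $D\neq0$, dRGT gravity with a Minkowski fiducial metric has a regular de Sitter solution of Hubble rate $H$ if and only if
\be
\frac{3H^2-\rho_v}{m^2}\in\Sigma ,
\ee
and a principal one if and only if the same number lies in $\Sigma_+$. The parameters of the action therefore fix only the range of the self-acceleration scale. That range can be unbounded, and it can be non-empty for $\alpha_4>1+\alpha_3+\alpha_3^2$, where the usual self-accelerating branches do not exist. On the attracting parts of the family, the final value of $\Lambda$ in a homogeneous universe with matter is set by the initial data.

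The cosmological term found case by case in \cite{pinho} is also a general property of regular solutions. Under the hypotheses of (iii), no choice of St\"uckelberg fields, however inhomogeneous or anisotropic, makes the graviton energy density of an exact FLRW universe evolve.

Some questions lie outside these results. We have not treated the line $D=0$. With dust or radiation present, our exactly isotropic solutions have $\Lambda=\Lambda_\pm$, while those that tend to other values carry a decaying shear. We have not decided whether other St\"uckelberg fields can remove this shear at all times. Finally, the attraction in (ii) holds within the homogeneous system (\ref{system}). Related self-accelerating backgrounds have vanishing kinetic terms or non-linear ghosts \cite{defelice1,defelice2}, and we make no claim about stability under general perturbations.

\begin{thebibliography}{99}
\bibitem{fierz} M. Fierz and W. Pauli, Proc. Roy. Soc. Lond. A {\bf 173}, 211 (1939).
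\bibitem{deser} D. G. Boulware and S. Deser, Phys. Rev. D {\bf 6}, 3368 (1972).
\bibitem{rham} C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. {\bf 106}, 231101 (2011).
\bibitem{hassan} S. F. Hassan and R. A. Rosen, Phys. Rev. Lett. {\bf 108}, 041101 (2012).
\bibitem{damico} G. D'Amico, C. de Rham, S. Dubovsky, G. Gabadadze, D. Pirtskhalava and A. J. Tolley, Phys. Rev. D {\bf 84}, 124046 (2011).
\bibitem{open} A. E. G\"umr\"uk\c c\"uo\u glu, C. Lin and S. Mukohyama, JCAP {\bf 11}, 030 (2011).
\bibitem{koyama} K. Koyama, G. Niz and G. Tasinato, Phys. Rev. Lett. {\bf 107}, 131101 (2011).
\bibitem{gratia} P. Gratia, W. Hu and M. Wyman, Phys. Rev. D {\bf 86}, 061504 (2012).
\bibitem{koba} T. Kobayashi, M. Siino, M. Yamaguchi and D. Yoshida, Phys. Rev. D {\bf 86}, 061505 (2012).
\bibitem{volkov} M. S. Volkov, Phys. Rev. D {\bf 86}, 104022 (2012).
\bibitem{pinho} A. Pinho S. S., S. H. Pereira and E. L. Mendon\c ca, arXiv:1510.05720.
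\bibitem{mazuet} C. Mazuet and M. S. Volkov, arXiv:1503.03042.
\bibitem{motloch} P. Motloch, W. Hu, A. Joyce and H. Motohashi, arXiv:1505.03518.
\bibitem{mmv} C. Mazuet, S. Mukohyama and M. S. Volkov, JCAP {\bf 04}, 039 (2017).
\bibitem{heisenberg} L. Heisenberg, A. Longo, G. Tambalo and M. Zumalacarregui, arXiv:2411.19873.
\bibitem{kocic} M. Kocic, M. H\"og\aa s, F. Torsello and E. M\"ortsell, arXiv:1706.00787.
\bibitem{aniso} A. E. G\"umr\"uk\c c\"uo\u glu, C. Lin and S. Mukohyama, arXiv:1206.2723.
\bibitem{nomizu1} K. Nomizu, Osaka J. Math. {\bf 16}, 143 (1979).
\bibitem{kelley} A. Kelley, J. Differential Equations {\bf 3}, 546 (1967).
\bibitem{pruss} J. Pr\"uss, G. Simonett and R. Zacher, J. Differential Equations {\bf 246}, 3902 (2009).
\bibitem{nomizu2} K. Nomizu, Japan. J. Math. {\bf 7}, 217 (1981).
\bibitem{abe} N. Abe, N. Koike and S. Yamaguchi, Yokohama Math. J. {\bf 35}, 123 (1987).
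\bibitem{defelice1} A. De Felice, A. E. G\"umr\"uk\c c\"uo\u glu and S. Mukohyama, Phys. Rev. Lett. {\bf 109}, 171101 (2012).
\bibitem{defelice2} A. De Felice, A. E. G\"umr\"uk\c c\"uo\u glu, C. Lin and S. Mukohyama, JCAP {\bf 05}, 035 (2013).
\end{thebibliography}

\end{document}
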